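# The Gran–Lack theorem on semi-localizations: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gran and Lack state that seven conditions on a category are equivalent, one being that it is a torsion-free subcategory of a semi-abelian category. We give a short proof of every implication among these conditions that is true. A construction with two pullbacks replaces their relational characterization of protomodularity. The remaining implications are false, and we give counterexamples. Binary coproducts are the only obstruction: our proof gives the full equivalence when they are omitted throughout. It also gives the theorem as stated when there are enough regular projectives.

## 1. Introduction

The main theorem of Gran and Lack [GL, Theorem 5.6] asserts that the following conditions on a category $\mathcal X$ are equivalent.

- **(a)** $\mathcal X$ is homological, and has binary coproducts and stable coequalizers of equivalence relations.
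- **(b)** $\mathcal X$ is a semi-localization of a semi-abelian category.
- **(c)** $\mathcal X$ is a semi-localization of a semi-abelian category, and the units are regular epimorphisms.
- **(d)** $\mathcal X$ is regular and is a semi-localization of $\mathcal X_{\rm ex/reg}$, and $\mathcal X_{\rm ex/reg}$ is semi-abelian.
- **(e)** $\mathcal X$ is homological, and has binary coproducts and stable cokernels of Bourn-normal monomorphisms.
- **(f)** $\mathcal X$ is homological and has binary coproducts, and every Bourn-normal monomorphism factors as a monomorphism with trivial cokernel followed by a kernel.
- **(g)** $\mathcal X$ is a torsion-free subcategory of a semi-abelian category.

### Previous work

The argument in [GL] has five ingredients:

1. Mantovani's characterization of semi-localizations of exact categories [M].
2. Bourn and Gran's description of torsion-free subcategories [BG].
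3. A characterization of protomodularity by pseudoreflexive and pseudosymmetric relations [GL, Theorem 4.8], extending work of Z. Janelidze [J].
4. A computation in the calculus of relations, which uses that characterization to transfer protomodularity to $\mathcal X_{\rm ex/reg}$ [GL, Proposition 5.2].
5. A construction of coproducts in $\mathcal X_{\rm ex/reg}$, adapted from [G].

I know of no other proof and of no published correction. Recent work [Lu] still cites [GL, Proposition 5.2] for the transfer of protomodularity.

### Results

**The theorem cannot be proved exactly as stated, because it is false.** The fifth ingredient, in the proof of [GL, Theorem 5.3], treats coproducts in $\mathcal X$ as coproducts in $\mathcal X_{\rm ex/reg}$. They need not be, and $\mathcal X_{\rm ex/reg}$ need not have binary coproducts.

Let (a°)–(g°) be the conditions obtained by deleting binary coproducts throughout, so that "semi-abelian" becomes "exact homological".

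**Theorem A.**

1. Conditions (a°)–(g°) are equivalent.
2. For every $\mathcal X$,
$$(d)\ \Rightarrow\ (c)\Leftrightarrow(g)\ \Rightarrow\ (b)\ \Rightarrow\ (a)\Leftrightarrow(e)\Leftrightarrow(f).$$
3. If $\mathcal X$ has enough regular projectives, for example if it is a quasivariety, then (a)–(g) are equivalent.

**Theorem B.** None of the three one-way implications in Theorem A(2) can be reversed.

Thus Theorem A(2) gives every valid implication among the seven conditions. We also recover, at full strength, the characterization of semi-localizations of exact protomodular categories [GL, Theorem 5.1].

The proof of Theorem A is Section 3, and it has two new simplifications. First, we lift a split epimorphism directly from $\mathcal X_{\rm ex/reg}$ to $\mathcal X$. This eliminates ingredients 3 and 4. Second, we read the torsion theory directly from the factorization in (f). This closes a cycle of implications without first constructing a reflector by Kan extension or proving (f)$\Rightarrow$(e).

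The short arguments we need from [M], [BG], [G] and [GL] are credited and proved in full. Theorem B is new and is proved in Sections 4 and 5.

## 2. Definitions and standard facts

Categories have finite limits, and subcategories are full and replete. A *cover* is a regular epimorphism. In a regular category, the covers are the morphisms that factor through no proper subobject of their codomain.

A category is *protomodular* if, for every $p\colon E\to B$ with section $s$ and every $A\to B$, no proper subobject of $E$ contains both $s$ and the projection $A\times_BE\to E$. In the pointed case, $s$ and $\ker p$ are then jointly epic. *Homological* means pointed, regular and protomodular. *Semi-abelian* means exact and homological with binary coproducts.

Given $Y\to D$, write $(-)_Y$ for pullback along it. In the next three definitions, $Y\to D$ ranges over the morphisms of $\mathcal X$.

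- A reflection $A\to D$ into a subcategory $\mathcal X$ is *stable* if each $A_Y\to Y$ is a reflection. The subcategory is a *semi-localization* if every object has a stable reflection.
- A coequalizer $B\to D$ of an equivalence relation $R$ is *stable* if each $B_Y\to Y$ is the coequalizer of $R_Y$.
- A cokernel $B\to D$ of $m$ is *stable* if each $B_Y\to Y$ is the cokernel of $(m,0)$.

Let $\mathcal X$ be a subcategory of a homological category. Call an object *torsion* if all its morphisms to objects of $\mathcal X$ are zero. Then $\mathcal X$ is *torsion-free* if every object $A$ admits a cover $A\to D$ with $D\in\mathcal X$ and with torsion kernel.

We use the following standard facts.

**(F1)** In a homological category, the Bourn-normal monomorphisms are the *normalizations* $m=c\circ\ker d$ of equivalence relations $d,c\colon R\rightrightarrows B$ [BB, Proposition 3.2.12]. Since $\ker d$ and the diagonal are jointly epic, a morphism $h$ coequalizes $R$ if and only if $hm=0$. In particular, every cover is the cokernel of its kernel.

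**(F2)** A regular category $\mathcal X$ is a subcategory of an exact category $\mathcal X_{\rm ex/reg}$, closed under finite limits and subobjects, such that every object is covered by an object of $\mathcal X$. The inclusion preserves and reflects covers. These properties determine $\mathcal X_{\rm ex/reg}$ up to equivalence; see [CV, La].

**(F3)** In a protomodular category, reflexive relations are equivalence relations [BB]. In a semi-abelian category, the image of a kernel under a cover is a kernel [JMT].

## 3. Proof of Theorem A

**Lemma 1.** Let $\mathcal X$ be regular. If $\mathcal X$ is protomodular, so is $\mathcal X_{\rm ex/reg}$. If $\mathcal X$ is pointed, so is $\mathcal X_{\rm ex/reg}$.

*Proof.* In $\mathcal X_{\rm ex/reg}$, take $p\colon E\to B$ with section $s$, a morphism $A\to B$, and a subobject $M\le E$ containing $s$ and $A\times_BE\to E$.

Choose a cover $u\colon X\to E$ with $X\in\mathcal X$, and form two pullbacks:
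$$
\begin{array}{ccc}
B'&\xrightarrow{\ i\ }&X\\
{\scriptstyle w}\downarrow&&\downarrow{\scriptstyle u}\\
B&\xrightarrow{\ s\ }&E
\end{array}
\qquad\qquad
\begin{array}{ccc}
E'&\xrightarrow{\ r\ }&X\\
{\scriptstyle p'}\downarrow&&\downarrow{\scriptstyle pu}\\
B'&\xrightarrow{\ w\ }&B.
\end{array}
$$
Both $B'\le X$ and $E'\le B'\times X$ lie in $\mathcal X$. Since $pui=w$, the morphism $p'$ has the section $s'=(1,i)$. The morphisms $w$, $r$ and $v=ur\colon E'\to E$ are covers, and
$$vs'=sw,\qquad pv=wp'.$$

Cover $A\times_BB'$ by some $A'\in\mathcal X$. By these two equations, $v^{-1}(M)$ contains $s'$ and $A'\times_{B'}E'\to E'$. All these objects lie in $\mathcal X$, which is protomodular, so $v^{-1}(M)=E'$. As $v$ is a cover, $M=E$.

A zero object of $\mathcal X$ is terminal in $\mathcal X_{\rm ex/reg}$, and it maps to every object through a cover by an object of $\mathcal X$. That map is unique, because the zero object has no proper subobjects. ∎

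The next lemma isolates the argument behind Mantovani's theorem [M].

**Lemma 2.** Let $\mathcal X$ be closed under finite limits in an exact category. Let $p\colon B\to A$ be a cover with kernel pair $R$, and let $\eta\colon A\to D$, where $B,R,D\in\mathcal X$. Then $\eta$ is a stable reflection if and only if $\eta p$ is a stable coequalizer of $R$ in $\mathcal X$.

*Proof.* For $Y\to D$ in $\mathcal X$, the morphism $B_Y\to A_Y$ is a cover with kernel pair $R_Y$. So morphisms from $A_Y$ to an object of $\mathcal X$ correspond to morphisms from $B_Y$ that coequalize $R_Y$. The two universal properties therefore coincide. ∎

### Proof of A(1)

**(b°)$\Rightarrow$(a°).** Being reflective, $\mathcal X$ is closed under finite limits, so it is pointed and protomodular. Every equivalence relation in $\mathcal X$ is the kernel pair of a cover in the ambient exact category, so it has a stable coequalizer by Lemma 2. Applied to kernel pairs in $\mathcal X$, this also shows that $\mathcal X$ is regular.

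**(a°)$\Rightarrow$(e°)$\Rightarrow$(f°)**, as in [GL]. If $m$ is the normalization of $R$, then $(m,0)$ is the normalization of $R_Y$. By (F1), a stable coequalizer $q\colon B\to D$ of $R$ is thus a stable cokernel of $m$.

Given a stable cokernel $q$ of $m$, write $m=(\ker q)\,n$. Stability along $0\to D$ says that the monomorphism $n$ has trivial cokernel.

**(f°)$\Rightarrow$(g°), with ambient category $\mathcal X_{\rm ex/reg}$.** This category is exact homological by Lemma 1. Given an object $A$, choose a cover $p\colon B\to A$ with $B\in\mathcal X$. Its kernel pair lies in $\mathcal X$, so $\ker p$ is Bourn-normal in $\mathcal X$.

Write $\ker p=kn$, where $n$ has trivial cokernel in $\mathcal X$ and $k\colon K\to B$ is the kernel of some $q\colon B\to D$ in $\mathcal X$. Replacing $D$ by the image, we may assume that $q$ is a cover. By (F1), $q=\eta p$ for a cover $\eta\colon A\to D$.

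Let $T$ be the kernel of $\eta$. Then $p$ pulls back to a cover $p'\colon K\to T$, and $p'n=0$. For any $h\colon T\to Y$ with $Y\in\mathcal X$, we have $hp'n=0$, hence $hp'=0$, hence $h=0$. So $T$ is torsion.

**(g°)$\Leftrightarrow$(c°), with the same ambient category** [BG]. A cover $A\to D$ with $D\in\mathcal X$ and torsion kernel is a reflection, because it is the cokernel of that kernel. Its pullbacks are covers with the same kernel, so it is stable.

Conversely, if a stable reflection has kernel $T$, then its pullback $T\to0$ is a reflection, so $T$ is torsion.

**Closing the cycle.** The last two steps show that (f°) implies (d°). Under (d°), the image of each unit lies in $\mathcal X$, so the universal property forces the unit to be a cover. Thus (d°)$\Rightarrow$(c°). Finally, (c°)$\Rightarrow$(b°) is trivial. ∎

### Proof of A(2)

The proofs of (d°)$\Rightarrow$(c°)$\Leftrightarrow$(g°)$\Rightarrow$(b°) keep the ambient category fixed, so they give (d)$\Rightarrow$(c)$\Leftrightarrow$(g)$\Rightarrow$(b). A reflective subcategory of a category with binary coproducts has binary coproducts, which gives (b)$\Rightarrow$(a). Conditions (a), (e) and (f) add the same hypothesis to the equivalent conditions (a°), (e°) and (f°). ∎

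### Proof of A(3)

Assume (a). By parts (1) and (2), it suffices to construct binary coproducts in $\mathcal C=\mathcal X_{\rm ex/reg}$. We use the argument of [G], for which projectivity is the hypothesis needed.

The injections of a coproduct in $\mathcal X$ are jointly epic in $\mathcal C$, since the equalizer of two morphisms out of that coproduct lies in $\mathcal X$. A projective object $P$ of $\mathcal X$ is projective in $\mathcal C$, since every cover of $P$ is refined by a cover in $\mathcal X$ and so splits.

Let $P,P'\in\mathcal X$ be projective. Any pair $P\to Z\leftarrow P'$ in $\mathcal C$ lifts to an object of $\mathcal X$ covering $Z$, and so extends to the coproduct $P+P'$ formed in $\mathcal X$. Hence $P+P'$ is also a coproduct in $\mathcal C$.

Given $A,A'\in\mathcal C$, cover them by such $P,P'$, with kernel pairs $R,R'$. Form the reflexive graph $R+R'\rightrightarrows P+P'$ in $\mathcal X$. By (F3), its image is an equivalence relation, which has a quotient in $\mathcal C$. Morphisms out of this quotient correspond to pairs of morphisms out of $P$ and $P'$ that coequalize $R$ and $R'$. The quotient is therefore $A+A'$. ∎

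### The non-pointed theorem

**Corollary** ([GL, Theorem 5.1]). The following are equivalent.

1. $\mathcal X$ is regular and protomodular, with stable coequalizers of equivalence relations.
2. $\mathcal X$ is a semi-localization of an exact protomodular category.
3. The same holds with units that are covers.
4. $\mathcal X$ is regular and is a semi-localization of $\mathcal X_{\rm ex/reg}$, which is protomodular.

*Proof.* Assume 1. Then $\mathcal X_{\rm ex/reg}$ is protomodular by Lemma 1. Cover any object $A$ by $p\colon B\to A$ with $B\in\mathcal X$. The stable coequalizer in $\mathcal X$ of the kernel pair of $p$ has the form $\eta p$, and $\eta$ is a stable reflection by Lemma 2. This gives 4. The implications $4\Rightarrow3\Rightarrow2\Rightarrow1$ are proved as in A(1), omitting the zero object. ∎

## 4. Condition (g) does not imply (d)

"Almost all" means all but finitely many. We write $A[n]$ for the sequence with $A$ in position $n$ and the zero object elsewhere.

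Let $k=\mathbb F_2(t)$ and $K=k(\sqrt t)$. Let $\mathcal V$ be the semi-abelian variety of commutative associative $k$-algebras, not necessarily unital. Its binary coproduct is $A\oplus B\oplus(A\otimes_kB)$. Define subcategories $\mathcal X\subset\mathcal E\subset\mathcal C$ of $\mathcal V^{\mathbb N}$ as follows.

- In $\mathcal C$, almost all terms are finite-dimensional.
- In $\mathcal E$, almost all terms are finite-dimensional and reduced.
- In $\mathcal X$, almost all terms are finite-dimensional, and all terms are reduced.

The subcategory $\mathcal C$ is closed under finite products, subobjects, quotients and binary coproducts, so it is semi-abelian. Dividing each term by its nilradical shows that $\mathcal X$ is torsion-free in $\mathcal C$. Thus **$\mathcal X$ satisfies (g)**.

A finite-dimensional reduced algebra is a finite product of fields, so its quotients are reduced. Hence $\mathcal E$ is closed under finite products, subobjects and quotients, and is exact. Within it, $\mathcal X$ is closed under finite limits and subobjects. Every object of $\mathcal E$ is covered by an object of $\mathcal X$: cover its finitely many non-reduced terms by free algebras. By (F2), $\mathcal E\simeq\mathcal X_{\rm ex/reg}$.

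Evaluation $\mathcal E\to\mathcal V$ at $n$ has the right adjoint $A\mapsto A[n]$, so it preserves coproducts. A coproduct in $\mathcal E$ of two copies of the constant sequence $K$ would therefore have every term equal to $K\oplus K\oplus(K\otimes_kK)$. This algebra contains the nonzero element
$$\sqrt t\otimes1+1\otimes\sqrt t,$$
whose square is zero. So no such sequence lies in $\mathcal E$. Thus $\mathcal X_{\rm ex/reg}$ lacks binary coproducts, and **$\mathcal X$ fails (d)**.

This already refutes the stated theorem. The next section shows that choosing a different ambient category cannot repair it.

## 5. Condition (a) does not imply (b), and (b) does not imply (c)

### 5.1. Two categories satisfying (a)

Let $\mathcal P$ be either the variety $\mathsf{Ab}$ of abelian groups or the variety $\mathsf{Nil}$ of nilpotent groups of class at most 2. For $n\ge1$, let $\mathcal V_n$ consist of the triples $(P,G,\beta)$ in which $P\in\mathcal P$, $G$ is a group, and $\beta\colon P\to G$ is a *function* satisfying
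$$\beta(1)=1,\qquad \beta(p^{1+2^n})=\beta(p)^{-1}.$$
Morphisms are pairs of homomorphisms commuting with $\beta$. This is a pointed two-sorted variety with a group structure on each sort, so it is semi-abelian. We write $(P,G)$ when $\beta$ is constant.

Let $\mathcal F_n\subset\mathcal V_n$ consist of the triples in which $G$ is a torsion-free group. In such a triple,
$$p^{2^n}=1\ \Longrightarrow\ \beta(p)=1. \tag{$*$}$$

Let $\mathcal E_{\mathcal P}\subset\prod_n\mathcal V_n$ consist of the sequences $(P_n,G_n,\beta_n)$ such that a single power of 2 annihilates all the $P_n$, and $G_n=1$ for almost all $n$. It is closed under finite products, subobjects and quotients, so it is exact homological. Put
$$\mathcal X_{\mathcal P}=\mathcal E_{\mathcal P}\cap\prod_n\mathcal F_n.$$

**Lemma 3.** $\mathcal X_{\mathcal P}$ is torsion-free in $\mathcal E_{\mathcal P}$ and satisfies (a).

*Proof.* Let $\tau G$ be the least normal subgroup of $G$ with torsion-free quotient. The subgroup $\tau\tau G$ is characteristic in $\tau G$, hence normal in $G$. The quotient $G/\tau\tau G$ is an extension of torsion-free groups, so $\tau\tau G=\tau G$. Thus $\tau G$ has no nontrivial homomorphism to a torsion-free group.

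Dividing by $(1,\tau G)$ therefore reflects $\mathcal V_n$ into $\mathcal F_n$. Doing so termwise shows that $\mathcal X_{\mathcal P}$ is torsion-free in $\mathcal E_{\mathcal P}$. By Theorem A(1), (a°) holds.

Now take two objects of $\mathcal X_{\mathcal P}$ whose $P$-parts are annihilated by a power $q$ of 2, and form their coproduct termwise in the $\mathcal F_n$. Each term is generated by its two summands. Its $P$-part has class at most 2 and is generated by elements of order dividing $q$, so it is annihilated by $2q$. By $(*)$, its function $\beta$ is trivial for large $n$. Hence its $G$-part is trivial for almost all $n$, and the coproduct lies in $\mathcal X_{\mathcal P}$. ∎

### 5.2. An obstruction

Reduction modulo 2 gives covers in $\mathcal X_{\mathcal P}$:
$$\rho_n\colon(\mathbb Z/2^{n+1},1)[n]\longrightarrow(\mathbb Z/2,1)[n].$$

**Lemma 4.** If $\mathcal X_{\mathcal P}$ is a semi-localization of a semi-abelian category $\mathcal C$, then the $\rho_n$ are not all covers in $\mathcal C$.

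*Proof.* For an object $A$ equipped with an idempotent $e$, write $A^0=\ker e$. An *equivariant* morphism $\varphi\colon A\to B$, meaning one that commutes with the idempotents, restricts to $\varphi^0\colon A^0\to B^0$. Two facts hold in any semi-abelian category.

- **(I1)** The inclusion $A^0\to A$ and $e$ are jointly epic.
- **(I2)** If $\varphi$ is an equivariant cover, then $\varphi^0$ is a cover.

The first follows from protomodularity by splitting $e$. For the second, (F3) makes $\varphi(A^0)$ the kernel of some morphism $g$. By (I1), $g\varphi=g\varphi e=ge\varphi$. Hence $g=ge$, and so $B^0\le\varphi(A^0)$.

Equip each threefold coproduct with the idempotent that fixes the first two summands and kills the third. Write $3A$ for $A+A+A$ formed in $\mathcal C$. Let $I\in\mathcal X_{\mathcal P}$ be the constant sequence $(\mathbb Z/2,1)$.

Suppose that every $\rho_n$ is a cover in $\mathcal C$. We shall construct, for every $n$, a nonzero morphism
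$$(3I)^0\to(1,\mathbb Z)[n].$$
These morphisms factor through the reflection of $(3I)^0$. That reflection then has $G_n\ne1$ for every $n$, which is impossible in $\mathcal X_{\mathcal P}$.

Fix $n$ and suppress $[n]$. Write $\rho_n$ as $\rho\colon J\to I_n$, and put $Z=(1,\mathbb Z)$. Since $I_n$ is a retract of $I$, it suffices to find a nonzero morphism $(3I_n)^0\to Z$. Let $Y$ be the coproduct of three copies of $J$ in $\mathcal F_n$. The canonical morphism $\eta\colon3J\to Y$ is the reflection of $3J$, and it is equivariant.

*Step 1: a nonzero morphism $h\colon Y^0\to Z$.* In this step we work in $\mathcal V_n$. Put
$$W=\bigl((\mathbb Z/2)^3,\ \langle x,y\mid x^2=y^2=1\rangle,\ \beta\bigr),$$
where $\beta(1,1,0)=x$, $\beta(1,1,1)=y$, and $\beta=1$ elsewhere. Give $W$ the idempotent
$$(a,b,c)\mapsto(a,b,0),\qquad x\mapsto x,\qquad y\mapsto x.$$
Then $W^0=(\mathbb Z/2,\langle xy\rangle)$, and $xy$ has infinite order. So there is a surjection $\chi\colon W^0\to Z$.

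Multiplication by $1+2^n$ is an involution of $(\mathbb Z/2^{n+1})^3$. It preserves residues modulo 2 and fixes no element with nonzero residue. Define a function $\beta'$ from this group to the free group on $x,y$ as follows. On each orbit with residue $(1,1,0)$, it takes the two values $x,x^{-1}$. On each orbit with residue $(1,1,1)$, it takes the values $y,y^{-1}$. Elsewhere it is $1$.

This defines an object $W'\in\mathcal F_n$ with a natural morphism to $W$. The three coordinate axes $J\to W'$ induce
$$\varphi\colon Y\to W'\to W.$$
On each summand, $\varphi$ factors through $\rho$. It is surjective because the axes generate $W$. It is equivariant because it is so on the summands, which generate $Y$. By (I2), $h=\chi\varphi^0\colon Y^0\to Z$ is surjective, hence nonzero.

*Step 2: $h\eta^0\ne0$ in $\mathcal C$.* Put $M=\eta^{-1}(Y^0)$. By stability, the restriction $\eta_M\colon M\to Y^0$ is a reflection. Since $\eta e=e\eta$ vanishes on $M$, the idempotent $e$ restricts to $M$, and $\eta_Me=0$. Also $M^0=(3J)^0$.

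If $h\eta^0=0$, then (I1) gives $h\eta_M=0$. As $\eta_M$ is a reflection, this forces $h=0$, contrary to Step 1.

*Step 3: $h\eta^0$ factors through $(3I_n)^0$.* The kernel pair $R$ of $\varphi$ is a subobject of $Y\times Y$ in $\mathcal V_n$, so it is an equivalence relation in $\mathcal X_{\mathcal P}$. Let $\pi\colon Y\to Q$ be its quotient in $\mathcal C$. Since $e$ preserves $R$, it descends to $Q$.

By (I2), $\pi^0$ is a cover. Its kernel pair is the restriction of $R$ to $Y^0$, which $h$ coequalizes. So $h=h'\pi^0$ for some $h'\colon Q^0\to Z$.

Each injection $J\to Y$ carries the kernel pair of $\rho$ into $R$. Because $\rho$ is a cover *in $\mathcal C$*, each composite $J\to Y\to Q$ factors through $\rho$. We obtain $\psi\colon3I_n\to Q$ with $\psi\circ3\rho=\pi\eta$, and $\psi$ is equivariant since $3\rho$ is epic. Now
$$h'\psi^0(3\rho)^0=h\eta^0\ne0,$$
so $h'\psi^0\colon(3I_n)^0\to Z$ is nonzero, as required. ∎

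### 5.3. $\mathcal X_{\mathsf{Nil}}$ satisfies (a) but not (b)

Condition (a) holds by Lemma 3. Suppose that $\mathcal X_{\mathsf{Nil}}$ is a semi-localization of a semi-abelian category $\mathcal C$. Fix $n$, and identify a finite 2-group $P\in\mathsf{Nil}$ with $(P,1)[n]$. This identification preserves finite limits.

We show by induction on $q=2,4,8,\dots$ that $\mathbb Z/q\to\mathbb Z/2$ is a cover in $\mathcal C$. The case $q=2$ is trivial. For the inductive step, let $H$ be the Heisenberg group on $(\mathbb Z/q)^3$, with product
$$(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+ab').$$
Both coordinate injections into $(\mathbb Z/q)^2$ lift along the projection $(a,b,c)\mapsto(a,b)$. By protomodularity, this projection is a cover in $\mathcal C$. So is its pullback along the diagonal,
$$H_0=\{(a,a,c)\}\longrightarrow\mathbb Z/q.$$

By induction, the composite $H_0\to\mathbb Z/2$ is a cover. It factors through $\mathbb Z/2q\to\mathbb Z/2$ by the map
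$$(a,a,c)\mapsto a^2-2c\pmod{2q}.$$
This map is well defined because $q$ is even. It is a homomorphism because
$$(a+a')^2-2(c+c'+aa')=(a^2-2c)+(a'^2-2c').$$
Hence $\mathbb Z/2q\to\mathbb Z/2$ is a cover, which completes the induction.

Thus every $\rho_n$ is a cover in $\mathcal C$, contradicting Lemma 4.

### 5.4. $\mathcal X_{\mathsf{Ab}}$ satisfies (b) but not (c)

Suppose that (c) holds. A subobject of an object of $\mathcal X_{\mathsf{Ab}}$ has a unit that is both monic and a cover, so it lies in $\mathcal X_{\mathsf{Ab}}$. The inclusion therefore preserves covers, including the $\rho_n$. This contradicts Lemma 4.

To prove (b), we add a third sort. An object of $\mathcal C$ is a sequence $(P_n,G_n,\beta_n)\in\mathcal E_{\mathsf{Ab}}$ together with homomorphisms $j_n\colon Q_n\to P_n$ such that:

- $Q_n$ is an abelian group annihilated by $2^n$;
- $\beta_nj_n$ is constantly $1$;
- $j_n$ is bijective for almost all $n$.

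This is a subcategory of a product of three-sorted semi-abelian varieties. It is closed under finite limits and under quotients of its equivalence relations, since both are computed sort by sort.

It is also closed under binary coproducts. Indeed, the $Q$- and $P$-parts of a coproduct are direct sums. So for almost all $n$ the resulting $j_n$ is bijective, which makes $\beta_n$ trivial, and $G_n$ is then generated by two trivial groups. Hence $\mathcal C$ is semi-abelian.

Embed $\mathcal X_{\mathsf{Ab}}$ in $\mathcal C$ by taking $j_n$ to be the inclusion of $\{p\in P_n:p^{2^n}=1\}$. The three requirements hold by $(*)$ and the uniform bound on exponents.

Let $U\colon\mathcal C\to\mathcal E_{\mathsf{Ab}}$ forget the third sort. For $A\in\mathcal C$ and $Y\in\mathcal X_{\mathsf{Ab}}$, every morphism $UA\to Y$ extends uniquely to that sort. So the embedding is fully faithful, and $A\to Y$ is a reflection exactly when $UA\to Y$ is one. By Lemma 3 and Section 3, every object of $\mathcal E_{\mathsf{Ab}}$ has a stable reflection. Since $U$ preserves pullbacks, so does every object of $\mathcal C$. This proves (b).

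Sections 4, 5.3 and 5.4 together prove Theorem B. ∎
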